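\documentclass{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\1}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\CRM}{CRM}

\title{\textbf{From finite truncations to series representations of completely random measures: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing with an infinite-activity completely random measure (CRM) usually means listing its atoms in some order and keeping finitely many. Lee, Miscouridou and Caron showed that ordering the atoms by auxiliary arrival times gives both an explicit series and an exchangeable description of each truncation. We give a short, self-contained proof of their theorem by reversing the usual order of deduction. The law of the truncation is read off from the joint density of sums of exponential variables, and the law of the series then follows from the limit $(1-a/n)^n\to e^{-a}$. No marking or mapping theorem for Poisson processes is needed. The same lemma reduces the almost sure asymptotics of the truncation error to the law of large numbers, under weaker assumptions and without Mellin transforms.
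\end{abstract}

\section{Introduction}

Completely random measures \cite{Kingman1967} underlie many Bayesian nonparametric priors for mixtures, latent features and hazard rates; see \cite{Lijoi2010} for an overview. The usual examples have infinitely many atoms, so algorithms work either with the first terms of a series or with a finite measure whose atoms are iid. Series go back at least to the inverse-L\'evy method \cite{Ferguson1972}, and include the size-biased series of \cite{Perman1992} and the shot-noise series of \cite{Rosinski2001}. They are surveyed in \cite{Campbell2019,Yuan2021}. Approximations with iid atoms are studied in \cite{Lee2016,Nguyen2020}.

Lee, Miscouridou and Caron \cite{LMC} connect the two approaches by giving each atom a random arrival time. Their main result \cite[Theorem 3.1]{LMC} has a sequential part, which generates the atoms in order of arrival, and an exchangeable part, which says that the first $n$ atoms, once shuffled, are iid given the next arrival time.\footnote{Statement numbers and descriptions of proofs refer to the May 2019 arXiv version of \cite{LMC}.} Their proof, adapted from \cite[Section 4]{Perman1992}, obtains the sequential part from the theory of marked and time-changed Poisson processes. It then derives the exchangeable part from the sequential one.

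Our aim is to show that the first of these two stages can be dropped. The exchangeable part can be checked directly, and the sequential part is its limit as $n\to\infty$. The whole proof consists of one shuffle, one limit and one change of variable. Combining the shuffle with the law of large numbers is a classical device for stable series, due to LePage, Woodroofe and Zinn \cite{LWZ1981}; see also \cite[Section 1.4]{ST1994}. The limit is the one used for iid approximations in \cite{Lee2016} and \cite[Proposition 3.1]{LMC}. Our contribution is to observe that these two elementary steps suffice for the entire theorem, and to draw from them a simpler analysis of the truncation error.

Section~\ref{sec:background} fixes the setting. Section~\ref{sec:main} states the theorem and the lemma behind it, and Section~\ref{sec:examples} gives two examples. Section~\ref{sec:error} treats the truncation error, and Section~\ref{sec:discussion} compares the argument with earlier ones. All proofs are in the appendix.

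\textbf{Notations.} We write $m(f)=\int f\,dm$. The sequence $\xi=(\xi_1,\xi_2,\ldots)$ consists of the partial sums of iid exponential variables with mean one, so that $\xi_n/n\to1$ almost surely. The permutation $\pi_n$ is uniform on the permutations of $\{1,\ldots,n\}$ and independent of everything else. The relation $a_n\sim b_n$ between sequences means $a_n/b_n\to1$.

\section{Background}\label{sec:background}

\subsection{Completely random measures}

A random counting measure $N$ is Poisson with mean measure $m$ if, for disjoint measurable sets $A_1,\ldots,A_k$, the counts $N(A_j)$ are independent Poisson variables with means $m(A_j)$. A count with infinite mean is understood to be almost surely infinite. To check this definition it suffices to show that
\begin{equation}\label{eq:laplace}
\E\, e^{-N(f)}=\exp\{-m(1-e^{-f})\}\qquad\text{for all measurable }f\ge0,
\end{equation}
because the choice $f=\sum_j s_j\mathbf 1_{A_j}$ gives the joint Laplace transform of the counts.

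Let $\Theta$ be a measurable space and $S=(0,\infty)\times\Theta$. Let $\rho$ be a measure on $(0,\infty)$ with infinite total mass and finite tails $\overline\rho(x)=\rho((x,\infty))$, $x>0$. Let $\mu_w$ be a probability kernel from $(0,\infty)$ to $\Theta$. We write $G\sim\CRM(\rho,\mu_w)$ if $G=\sum_iW_i\delta_{\theta_i}$, where $\sum_i\delta_{(W_i,\theta_i)}$ is Poisson with mean measure $\rho(dw)\mu_w(d\theta)$. The usual condition $\int(1-e^{-w})\rho(dw)<\infty$ makes $G$ finite, and is not otherwise needed.

\subsection{Objective}

We shall define a sequence $(W_i,\theta_i)_{i\ge1}$ by an explicit sampling rule. We must show that its sum $G$ has the law above, and identify the law of the shuffled truncation
\[
(\overline W_{n,i},\overline\theta_{n,i})=(W_{\pi_n(i)},\theta_{\pi_n(i)}),\qquad i=1,\ldots,n.
\]
Shuffling does not change the measure $G_n=\sum_{i\le n}W_i\delta_{\theta_i}=\sum_{i\le n}\overline W_{n,i}\delta_{\overline\theta_{n,i}}$.

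\section{Series representations and finite approximations}\label{sec:main}

\subsection{Arrival times}

Following \cite{LMC}, let $\lambda_w(dt)=\lambda_w(t)dt$ be a probability kernel from $(0,\infty)$ to $(0,\infty)$, with cdf $\Lambda_w$. It describes the arrival time of an atom of size $w$. Put
\[
\nu'(dw,d\theta,dt)=\rho(dw)\mu_w(d\theta)\lambda_w(dt),\qquad
\psi(t)=\int\lambda_w(t)\rho(dw),\qquad
\Psi(t)=\int\Lambda_w(t)\rho(dw),
\]
and assume that $\Psi(t)<\infty$ for all $t$. In \cite{LMC} it is also assumed that $\Lambda_w(t)$ is nondecreasing in $w$; we do not use this.

By Tonelli's theorem $\Psi(t)=\int_0^t\psi(s)ds$, and by monotone convergence $\Psi(t)\to\infty$. The inverse $\Psi^{-1}(u)=\inf\{t:\Psi(t)\ge u\}$ therefore maps $(0,\infty)$ into $(0,\infty)$, increases strictly to infinity, and satisfies
\begin{equation}\label{eq:inverse}
\Psi(\Psi^{-1}(u))=u,\qquad \Psi^{-1}(u)\le t\iff u\le\Psi(t).
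\end{equation}
Define the probability measures
\[
\phi_t(dw)=\frac{\lambda_w(t)\rho(dw)}{\psi(t)},\qquad
\varphi_t(dw)=\frac{\Lambda_w(t)\rho(dw)}{\Psi(t)}.
\]
The second is used only when $\Psi(t)>0$. The times at which $\psi(t)\in\{0,\infty\}$ form a null set for $\psi(t)dt$, and at these times we let $\phi_t$ be any fixed distribution.

\subsection{Sequential and exchangeable constructions}

\begin{thm}[{\cite[Theorem 3.1]{LMC}}]\label{thm:main}
Let $T_i=\Psi^{-1}(\xi_i)$. Given $\xi$, draw independently for each $i\geq 1$
\[
W_i\sim\phi_{T_i},\qquad \theta_i\mid W_i\sim\mu_{W_i}.
\]
\begin{enumerate}
\item[(i)] \textbf{Sequential construction.} The measure $N'=\sum_{i\ge1}\delta_{(W_i,\theta_i,T_i)}$ is Poisson with mean measure $\nu'$. In particular, $G=\sum_{i\ge1}W_i\delta_{\theta_i}\sim\CRM(\rho,\mu_w)$.
\item[(ii)] \textbf{Exchangeable construction.} For each $n\ge1$, given $T_{n+1}=t$, the pairs $(\overline W_{n,i},\overline\theta_{n,i})$, $i=1,\ldots,n$, are iid with law $\varphi_t(dw)\mu_w(d\theta)$.
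\end{enumerate}
\end{thm}

\begin{rem}\label{rem:order}
The theorem also describes the points of any given Poisson measure with mean $\nu'$, listed in order of arrival. Indeed, $T_1<T_2<\cdots$, and the list is recovered measurably from the counts of $N'$: with $T_0=0$,
\[
T_i=\inf\{t:N'(S\times(0,t])\ge i\},\qquad \1{(W_i,\theta_i)\in A}=N'(A\times(T_{i-1},T_i]).
\]
Its law is thus determined by $\nu'$.
\end{rem}

We prove the two parts together, through the following lemma.

\begin{lem}\label{lem:shuffle}
Let $K_v$ be a probability kernel from $(0,\infty)$ to any measurable space, and put $m_u=\int_0^uK_v\,dv$ for $0<u\le\infty$. Given $\xi$, let $Y_1,Y_2,\ldots$ be independent with $Y_i\sim K_{\xi_i}$.
\begin{enumerate}
\item[(a)] Given $\xi_{n+1}=u$, the variables $Y_{\pi_n(1)},\ldots,Y_{\pi_n(n)}$ are iid with law $m_u/u$.
\item[(b)] The measure $\sum_{i\ge1}\delta_{Y_i}$ is Poisson with mean measure $m_\infty$.
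\end{enumerate}
\end{lem}

Both statements are classical, and (b) is the principle behind the series of \cite{Rosinski2001}. The point here is that (a) is immediate and implies (b). Theorem~\ref{thm:main} then amounts to computing $m_u$, which turns out to be the restriction of $\nu'$ to arrival times at most $\Psi^{-1}(u)$.

\subsection{Finite iid approximation}

The iid approximation of \cite{LMC} replaces $\xi_{n+1}$ by $n$, that is, it takes $n$ independent points with law $m_n/n$. Their Laplace functional is
\[
\Big(1-\frac{m_n(1-e^{-f})}{n}\Big)^n\longrightarrow\exp\{-m_\infty(1-e^{-f})\}.
\]
With $f(w,\theta,t)=wh(\theta)$, this is the calculation that proves \cite[Proposition 3.1]{LMC}. The proof of Lemma~\ref{lem:shuffle}(b) is the same calculation with $\xi_{n+1}$ left in place. A single limit therefore justifies both the approximation and the exact series.

\section{Examples}\label{sec:examples}

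\subsection{Arrival times without a density (inverse-L\'evy construction)}\label{sec:nodensity}

The proof of Theorem~\ref{thm:main} uses the densities only through the continuity of $\Psi$ and the identity
\begin{equation}\label{eq:bayes}
\Psi(dt)\,\phi_t(dw)=\rho(dw)\,\lambda_w(dt).
\end{equation}
It applies unchanged to any kernel $\lambda_w$ for which $\Psi$ is finite and continuous, with $\phi_t$ a disintegration satisfying \eqref{eq:bayes}. For instance, if $\rho$ has no atoms and $\lambda_w=\delta_{1/w}$, then $\Psi(t)=\overline\rho(1/t)$ and $\phi_t=\delta_{1/t}$. Part (i) gives the series of \cite{Ferguson1972}. Part (ii) says that, given $W_{n+1}$, the $n$ larger sizes in random order are iid from $\rho$ normalized on $(W_{n+1},\infty)$.

\subsection{Exponential arrival times (size-biased construction)}

For $\Lambda_w(t)=1-e^{-wt}$, the function $\Psi$ is the Laplace exponent of $\rho$, and
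\[
\phi_t(dw)\propto we^{-wt}\rho(dw),\qquad \varphi_t(dw)\propto(1-e^{-wt})\rho(dw).
\]
These are the two representations of \cite[Section 4]{Perman1992}. A finite-sample analogue, based on induced order statistics, appears in \cite{PitmanTran2015}.

\section{Truncation error analysis}\label{sec:error}

Let $R_n=\sum_{i>n}W_i$ be the mass discarded after $n$ arrivals. Suppose that an atom of size $w$ arrives at time $Z/w$, where $Z$ has a fixed law $F$ on $(0,\infty)$. Write $M_a=\int z^aF(dz)$.

\begin{prop}\label{prop:error}
Let $\sigma\in(0,1)$ and $\zeta_0>0$. Suppose that $\rho$ has no atoms, that $\overline\rho(x)\sim(\zeta_0/\sigma)x^{-\sigma}$ as $x\to0$, and that $M_{-\sigma}$ and $M_{1-\sigma}$ are finite. Then, almost surely,
\[
R_n\sim C_1(\sigma)\,\zeta_0^{1/\sigma}\sigma^{1-1/\sigma}\,n^{1-1/\sigma},
\qquad\text{where}\quad
C_1(\sigma)=\frac{M_{1-\sigma}\,M_{-\sigma}^{1/\sigma-1}}{1-\sigma}.
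\]
\end{prop}

This contains \cite[Proposition 5.2]{LMC}. There $\rho$ has a density asymptotic to $\zeta_0w^{-1-\sigma}$ at zero, which gives our tail condition by integration. The hypotheses on $F$ are expressed through $k(x)=\Pr(Z>x)$ and its Mellin transform $\check k(z)=\int_0^\infty x^{-z-1}k(x)dx$. Either $Z=1$, in which case $C_1(\sigma)=(1-\sigma)^{-1}$, or $k$ is everywhere differentiable. In the latter case $-k'$ is the density of $F$, since a monotone, everywhere differentiable function is locally absolutely continuous. Hence
\[
\check k(\sigma-1)=\frac{M_{1-\sigma}}{1-\sigma},\qquad -\check{k'}(\sigma-1)=M_{-\sigma}.
\]
Both quantities are assumed finite in \cite{LMC}, and the constant found there, $\check k(\sigma-1)\,(-\check{k'}(\sigma-1))^{1/\sigma-1}$, equals ours.

The proof in \cite{LMC} also needs $M_{2-\sigma}<\infty$ in order to bound a variance. Without that requirement, inverse gamma arrival times of shape $\kappa$ are covered for $\kappa>1-\sigma$ rather than $\kappa>2-\sigma$. This includes the tractable case $\kappa=1$.

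\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{thm:main} in \cite{LMC} is brief because it quotes three facts: the time-change representation of an inhomogeneous Poisson process, the marking theorem, and the order-statistics property. We use only the last, and verify it on the spot. The first two are replaced by a limit that \cite{LMC} computes anyway for the iid approximation.

There are other direct ways to verify a series representation. One can condition on the number of arrivals in a fixed window and sum over its Poisson law; see \cite[Section 3.1]{Yuan2021}. One can also use a recursion on the first arrival, as in \cite{Campbell2019}. These arguments give the law of the series, and part (ii) then requires a separate step. Conditioning on $\xi_{n+1}$ gives both parts at once.

For the truncation error, \cite{LMC} combines an Abelian theorem for Mellin convolutions with asymptotic inversion and a Chebyshev and Borel--Cantelli argument in the style of earlier work on occupancy counts. We instead list the atoms so that their sizes are asymptotically iid variables times a power of the index, as in a LePage series \cite{LWZ1981,ST1994}. We do not treat the extension to nonconstant slowly varying factors given in \cite[Proposition B.1]{LMC}.

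\begin{thebibliography}{99}

\bibitem{Campbell2019} T.~Campbell, J.~H. Huggins, J.~P. How and T.~Broderick. Truncated random measures. \emph{Bernoulli}, 25(2):1256--1288, 2019.

\bibitem{Ferguson1972} T.~S. Ferguson and M.~J. Klass. A representation of independent increment processes without Gaussian components. \emph{Ann. Math. Statist.}, 43:1634--1643, 1972.

\bibitem{Kingman1967} J.~F.~C. Kingman. Completely random measures. \emph{Pacific J. Math.}, 21:59--78, 1967.

\bibitem{Lee2016} J.~Lee, L.~F. James and S.~Choi. Finite-dimensional BFRY priors and variational Bayesian inference for power law models. In \emph{Advances in Neural Information Processing Systems}, 2016.

\bibitem{LMC} J.~Lee, X.~Miscouridou and F.~Caron. A unified construction for series representations and finite approximations of completely random measures. arXiv:1905.10733, 2019. Journal version: \emph{Bernoulli}, 29(3):2142--2166, 2023.

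\bibitem{LWZ1981} R.~LePage, M.~Woodroofe and J.~Zinn. Convergence to a stable distribution via order statistics. \emph{Ann. Probab.}, 9(4):624--632, 1981.

\bibitem{Lijoi2010} A.~Lijoi and I.~Pr\"unster. Models beyond the Dirichlet process. In \emph{Bayesian Nonparametrics}. Cambridge University Press, 2010.

\bibitem{Nguyen2020} T.~D. Nguyen, J.~Huggins, L.~Masoero, L.~Mackey and T.~Broderick. Independent finite approximations for Bayesian nonparametric inference. arXiv:2009.10780.

\bibitem{Perman1992} M.~Perman, J.~Pitman and M.~Yor. Size-biased sampling of Poisson point processes and excursions. \emph{Probab. Theory Related Fields}, 92:21--39, 1992.

\bibitem{PitmanTran2015} J.~Pitman and N.~M. Tran. Size-biased permutation of a finite sequence with independent and identically distributed terms. \emph{Bernoulli}, 21(4):2484--2512, 2015.

\bibitem{Rosinski2001} J.~Rosi\'nski. Series representations of L\'evy processes from the perspective of point processes. In \emph{L\'evy Processes: Theory and Applications}, pages 401--415. Birkh\"auser, 2001.

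\bibitem{ST1994} G.~Samorodnitsky and M.~S. Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.

\bibitem{Yuan2021} S.~Yuan and R.~Kawai. Numerical aspects of shot noise representation of infinitely divisible laws and related processes. arXiv:2101.10533, 2021.

\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:shuffle}}

(a) The vector $(\xi_1,\ldots,\xi_n,\xi_{n+1})$ has density $e^{-u}$ on $\{0<v_1<\cdots<v_n<u\}$. Shuffling its first $n$ coordinates gives the density $e^{-u}/n!$ on $\{0<v_1,\ldots,v_n<u\}$. So, given $\xi_{n+1}=u$, the $\xi_{\pi_n(i)}$ are iid uniform on $(0,u)$. Given $\xi$ and $\pi_n$, the $Y_{\pi_n(i)}$ are independent with laws $K_{\xi_{\pi_n(i)}}$. Averaging over the uniform variables shows that they are iid with law $u^{-1}\int_0^uK_v\,dv$.

(b) Let $f\ge0$ be measurable and $g=1-e^{-f}$. A finite sum is unchanged by shuffling, so (a) gives
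\[
\E\, e^{-\sum_{i\le n}f(Y_i)}=\E\Big(1-\frac{m_{\xi_{n+1}}(g)}{\xi_{n+1}}\Big)^n .
\]
Almost surely $\xi_{n+1}/n\to1$ and $m_{\xi_{n+1}}(g)\uparrow m_\infty(g)$. The power on the right lies in $[0,1]$ and tends to $e^{-m_\infty(g)}$, also when $m_\infty(g)=\infty$. Bounded convergence on both sides gives \eqref{eq:laplace}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Apply the lemma to $Y_i=(W_i,\theta_i,T_i)$, for which $K_v=\delta_{\Psi^{-1}(v)}(ds)\,\phi_s(dw)\,\mu_w(d\theta)$. Let $t=\Psi^{-1}(u)$. By \eqref{eq:inverse}, the map $\Psi^{-1}$ sends Lebesgue measure on $(0,u]$ to $\psi(s)ds$ on $(0,t]$. Hence
\[
m_u=\1{s\le t}\,\psi(s)ds\,\phi_s(dw)\,\mu_w(d\theta)=\1{s\le t}\,\nu'(dw,d\theta,ds).
\]
Letting $u\to\infty$ gives $m_\infty=\nu'$, so (b) is (i). Integrating out $s$ and dividing by $u=\Psi(t)$ gives $\varphi_t(dw)\mu_w(d\theta)$. Since $\xi_{n+1}$ and $T_{n+1}$ determine each other, (a) gives (ii). \qed

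\subsection{Proof of Proposition~\ref{prop:error}}

We have $\Psi(t)=\int\overline\rho(z/t)F(dz)$. This is finite because $\overline\rho(x)\le C(1+x^{-\sigma})$ for some $C$, and continuous because $\rho$ has no atoms. Section~\ref{sec:nodensity} therefore applies. By Remark~\ref{rem:order}, we may compute $(R_n)$ from any Poisson measure with mean $\rho(dw)\lambda_w(dt)$.

\textbf{A convenient listing of the points.} Put $p=1/\sigma$ and $\overline\rho^{-1}(u)=\inf\{x>0:\overline\rho(x)\le u\}$. Let $Z_1,Z_2,\ldots$ be iid with law $z^{-\sigma}F(dz)/M_{-\sigma}$, independent of $\xi$. Their mean is $b=M_{1-\sigma}/M_{-\sigma}$. Define
\[
U_i=\frac{\xi_i}{M_{-\sigma}Z_i^\sigma},\qquad V_i=\overline\rho^{-1}(U_i),\qquad A_i=\frac{Z_i}{V_i}.
\]
By Lemma~\ref{lem:shuffle}(b) and the substitution $v=M_{-\sigma}z^\sigma u$, the pairs $(U_i,Z_i)$ form a Poisson measure with mean $du\,F(dz)$. In particular, only finitely many $U_i$ lie in any bounded interval, so $U_i\to\infty$ almost surely.

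Since $\overline\rho^{-1}(u)>x$ exactly when $u<\overline\rho(x)$, the map $\overline\rho^{-1}$ sends Lebesgue measure to $\rho$. The lemma therefore also shows that the pairs $(V_i,A_i)$ form a Poisson measure with mean $\rho(dw)\lambda_w(dt)$. These are our sizes and arrival times.

The tail assumption gives $\overline\rho^{-1}(u)\sim(\zeta_0/(\sigma u))^{p}$ as $u\to\infty$. With $a=(\zeta_0M_{-\sigma}/\sigma)^p$, and using $\xi_i\sim i$, we obtain almost surely
\begin{equation}\label{eq:points}
V_i\sim aZ_i\,i^{-p},\qquad A_i\sim i^p/a .
\end{equation}

\textbf{Summation.} By the law of large numbers, $B(x)=\sum_{i\le x}Z_i\sim bx$ almost surely. Writing $i^{-p}=\int_i^\infty px^{-p-1}dx$, we get
\begin{equation}\label{eq:sum}
\sum_{i>n}V_i\sim a\sum_{i>n}Z_i\,i^{-p}
=a\int_n^\infty px^{-p-1}\big(B(x)-B(n)\big)\,dx
\sim\frac{ab}{p-1}\,n^{1-p}.
\end{equation}

\textbf{Return to the order of arrival.} By \eqref{eq:points}, both $\max_{i\le x}A_i$ and $\min_{i>x}A_i$ are asymptotic to $x^p/a$. Fix $\varepsilon\in(0,1)$. For all large $n$,
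\[
\max_{i\le(1-\varepsilon)n}A_i<\min_{i>n}A_i,\qquad
\max_{i\le n}A_i<\min_{i>(1+\varepsilon)n}A_i .
\]
The first $n$ arrivals thus include every index $i\le(1-\varepsilon)n$ and no index $i>(1+\varepsilon)n$, so
\[
\sum_{i>(1+\varepsilon)n}V_i\le R_n\le\sum_{i>(1-\varepsilon)n}V_i .
\]
Applying \eqref{eq:sum} and letting $\varepsilon\to0$ gives $R_n\sim ab\,n^{1-p}/(p-1)$ almost surely. Finally, $ab/(p-1)=C_1(\sigma)\zeta_0^{1/\sigma}\sigma^{1-1/\sigma}$. \qed

\end{document}
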